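# Fully Dynamic Submodular Maximization with Logarithmic Query Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study monotone submodular maximization under a cardinality constraint $k$ over a stream of $n$ insertions and deletions. Our main result is a randomized algorithm that always holds a $(1/2-\epsilon)$-approximate solution and makes $O(\epsilon^{-2}\log^2(1/\epsilon)\log n)$ expected amortized oracle queries per update, for every $k$. This improves the $O(\epsilon^{-7}\log^4k\log^2n)$ bound of Lattanzi, Mitrović, Norouzi-Fard, Tarnawski and Zadimoghaddam in the same model. A second algorithm attains the same ratio with high probability against an *adaptive* adversary, using $O(\epsilon^{-5}\log^2k\log^2n)$ queries per update in the *worst case*. Finally, randomness is necessary: for fixed $k$, no deterministic algorithm with $n^{o(1)}$ amortized queries beats the trivial ratio $1/k$ by any constant.

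## 1 Introduction

Many selection tasks, such as summarizing a corpus or choosing influential nodes in a network, ask for $k$ items that maximize a monotone submodular function. When items keep arriving and disappearing, recomputing a solution after each change is too expensive. A *fully dynamic* algorithm maintains a good solution while evaluating the function only a few times per change.

Lattanzi et al. [LMN+20] and Monemizadeh [Mon20] gave the first such algorithms, both with ratio $1/2-\epsilon$. Chen and Peng [CP22] proved that, for sufficiently large constant $k$, ratio $1/2+\epsilon$ requires $n^{\Omega_\epsilon(1)}$ amortized queries. The ratio is therefore settled. However, the known polylogarithmic algorithms pay several logarithmic factors, their bounds are amortized, and they assume that the stream does not react to their output.

**Our contribution.** We prove three results.

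- **One logarithm suffices** (Theorem 5.3). We obtain the guarantee of [LMN+20] with $O(\epsilon^{-2}\log^2(1/\epsilon)\log n)$ expected amortized queries.
- **Amortization and obliviousness can both be dropped** (Theorem 5.4). The resulting worst-case bound is still smaller than the amortized bound of [LMN+20]. The adversary may see all past random bits.
- **Randomization cannot be dropped** (Theorem 5.5). A deterministic algorithm needs polynomially many queries per update for any constant ratio independent of $k$.

To our knowledge, these are the first $O_\epsilon(\log n)$ bound, the first polylogarithmic bound against an adaptive adversary, and the first lower bound that rules out every constant ratio for deterministic algorithms.

**Related work.** The table compares $(1/2-\epsilon)$-approximations. For [LMN+20] we quote the corrected arXiv version.

| Reference | Queries per update | Type of bound | Adversary |
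|---|---|---|---|
| [Mon20] | $O(\epsilon^{-3}k^2\log^5n)$ | expected amortized | oblivious |
| [LMN+20] | $O(\epsilon^{-7}\log^4k\log^2n)$ | expected amortized | oblivious |
| [BBG+23] | $\mathrm{poly}(\log n,\log k,1/\epsilon)$ | expected amortized | oblivious |
| [BBG+24] | $O(\epsilon^{-1}k\log^2k)$ | expected | oblivious |
| Theorem 5.3 | $O(\epsilon^{-2}\log^2(1/\epsilon)\log n)$ | expected amortized | oblivious |
| Theorem 5.4 | $O(\epsilon^{-5}\log^2k\log^2n)$ | worst case | adaptive |

The bound of [BBG+24] does not depend on $n$, so it remains smaller when $k$ is below roughly $\log n$. Recent work has mostly treated other variants: a $(1/4-\epsilon)$-approximation for matroids with polylogarithmic amortized cost against an oblivious adversary [BGH+26], solutions that change slowly [DFL+26], and unconstrained non-monotone objectives [Haj26].

We build on several earlier ideas.

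- The threshold $\gamma/(2k)$ is from Sieve-Streaming [BMKK14], and lazily rebuilt levels of geometric sizes are from [LMN+20].
- Our estimate of the optimum uses Kuhnle's streaming rule [Kuh21].
- Zhang, Tatti and Gionis [ZTG22] sample elements with probability inversely proportional to their marginal gain to build deletion-robust coresets.
- Fractional thresholding appears in [AEF+20]. Rounding a fractional solution with fresh randomness to handle adaptivity is familiar from dynamic matching [Waj20].
- Our lower bound uses the distance-query adversary that Bateni et al. [BEF+23] designed for clustering, and a truncation trick of [CP22]. The new step is to turn an arbitrary metric into a submodular function.

## 2 Preliminaries

Let $f:2^V\to\mathbb R_{\ge0}$ be monotone and submodular with $f(\emptyset)=0$, and write $f(X\mid Y)=f(X\cup Y)-f(Y)$. The function is fixed in advance and accessed through a value oracle. All our bounds count oracle queries. We assume $k\ge2$ and $0<\epsilon\le1/10$.

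**Notation for dynamic streams.** The stream has $n$ updates and starts from $V_0=\emptyset$. We write $V_t$ for the set of *live* elements after update $t$. A reinserted element is treated as a new copy, so each element is live during one interval. After update $t$ the algorithm outputs $\mathrm{Sol}_t\subseteq V_t$ of size at most $k$. The best value of such a set is $\mathrm{OPT}_t$. Our algorithms query only sets of live elements.

An *oblivious* adversary fixes the stream in advance. An *adaptive* adversary chooses each update knowing the entire past execution.

**Observation 2.1.** *Let $t_1\le\dots\le t_r\le t$ and $e_i\in V_{t_i}$, with repetitions allowed. Put $w_i=f(e_i\mid\{e_1,\dots,e_{i-1}\}\cap V_{t_i})$. Then:*

1. *$f(\{e_1,\dots,e_r\})\le\sum_i w_i$.*
2. *If $e_i\in V_t$ for all $i\in I$, then $f(\{e_i:i\in I\})\ge\sum_{i\in I}w_i$.*

*Proof.* Expand each left side into successive marginals and apply submodularity. In part 1, the predecessors of $e_i$ contain the set that defines $w_i$. In part 2 they are contained in it, because an element that is live at times $t_j\le t_i$ and $t$ is also live at time $t_i$. ∎

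## 3 Overview of our approach and intuitive analysis

This section is informal. Given $\gamma\approx\mathrm{OPT}_t$, one obtains ratio $1/2$ by scanning the elements in any order and taking those with marginal gain above $\gamma/(2k)$. As in [LMN+20], we split this scan into $\log n$ levels. Level $j$ is redone every $2^j$ updates and leaves a *pool* of $O_\epsilon(2^j)$ unprocessed elements to the levels below. To get a single logarithm, a level must spend $O_\epsilon(1)$ queries per element, summed over all guesses $\gamma$.

**Handling deletions.** The choices of level $j$ should survive $2^j$ deletions. Earlier algorithms ensure this by repeatedly bucketing and filtering elements by marginal gain, which costs logarithmic factors.

We instead scan in random order while keeping one number $\theta$. An element with gain $Y$ is taken with probability $\min\{1,\theta/Y\}$. We then double $\theta$ if $Y>\theta$ and halve it otherwise. This rule forces half of the scanned elements to leave the pool. It also makes the total gain comparable to the sum of the values of $\theta$, of which a small fixed set of deleted elements receives only a small share.

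**Handling the unknown optimum.** We run the same structure once with Kuhnle's rule, which needs no guess. We call this copy the *scout*. At each level it gives an estimate $v_j$, and the estimates increase down the levels. A guess far below $v_j$ is wrong. A guess far above $v_j$ can ignore everything the scout has processed so far. Hence each level needs only $O(\epsilon^{-1}\log(1/\epsilon))$ guesses.

**Handling adaptivity.** An adaptive adversary can delete exactly the sampled elements. Our second algorithm therefore stores the sampling probabilities without flipping the coins. It limits the value that any element contributes at each level, so *every* small deletion set is harmless. It rounds afresh after each update.

## 4 The algorithm

We describe the main algorithm here. The second algorithm is in Appendix D.

A *list* $S$ is a sequence of weighted elements. Deleted elements stay in the list, and $w(S)$ denotes the total weight including theirs. There are two kinds of lists.

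- A *scout list* has threshold $\tau=w(S)/k$ and is never full.
- A *$\gamma$-list* has threshold $\tau=\gamma/(2k)$ and is *full* when $w(S)\ge\gamma/2$.

At time $t$, define
$$
y(e)=\begin{cases}f(e\mid S\cap V_t)&\text{if this exceeds }\tau\text{ and }S\text{ is not full},\\0&\text{otherwise.}\end{cases}
$$
For fixed $t$, the value $y(e)$ cannot increase as $S$ grows. To *retire* $e$ from a pool $P$ means to remove it from $P$ and, if $y(e)>0$, append it to $S$ with weight $y(e)$.

**Algorithm 1: Thin$(S,P)$**

1. Let $H$ consist of the $\lceil|P|/4\rceil$ elements of $P$ with the largest $y$. Set $h\gets\min_{e\in H}y(e)$, $U\gets P\setminus H$ and $N\gets\lfloor|P|/2\rfloor$.
2. If $h=0$, retire all of $U$ and return.
3. Retire a uniformly random element of $H$. Set $\theta\gets h$.
4. Repeat $N$ times:
   - Remove a uniformly random element $e$ from $U$, and set $Y\gets y(e)$.
   - If $Y\le\theta$, retire $e$ and halve $\theta$.
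   - Otherwise, retire $e$ with probability $\theta/Y$, and then double $\theta$ whether or not $e$ was retired.

**Algorithm 2: Reduce$(S,P,j,\kappa)$**

1. If $j=0$, retire all of $P$ in any order.
2. Otherwise, call Thin$(S,P)$ as long as $|P|>\kappa2^j$.

The following lemma is proved in Appendix C.

**Lemma 4.1.** *If $|P|\ge2$, then Thin makes $O(|P|)$ queries and retires at least $|P|/4$ elements. Moreover, for every $\eta\in(0,1/4]$ there is an integer $2\le\kappa(\eta)=O(\eta^{-1}\log(1/\eta))$ with the following property. If $D$ is a fixed set and $|P|\ge\kappa(\eta)|D|$, then with probability at least $15/16$ the elements of $D$ carry at most an $\eta$ fraction of the weight appended by the call.*

Set $\kappa_0=\kappa(1/4)$, $\kappa_1=\max\{\kappa(\epsilon),3\kappa_0\}$ and $T=\lfloor\log_2n\rfloor$. A *layer* is a list together with a pool. Each level $j\in\{0,\dots,T\}$ stores:

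- a scout layer $(S_j,P_j)$, the set $B_j$ of elements retired while building it, and $v_j=w(S_j)$;
- a guess layer $(S_j^\gamma,P_j^\gamma)$, called layer $(j,\gamma)$, for each $\gamma$ in
$$\Gamma_j=\{(1+\epsilon)^i:i\in\mathbb Z\}\cap[v_j/8,\;2v_j/\epsilon].$$

Everything is initially empty, and level $T+1$ stays empty. The list and pool of a layer that does not exist are read as empty.

A layer's *segment* is the part of its list that was appended while the layer was built. A layer is *spoiled* if deleted elements carry more than an $\eta$ fraction of its segment's weight. Here $\eta=1/4$ for scout layers and $\eta=\epsilon$ for guess layers.

**Algorithm 3: Update** (run after update $t$)

For $j=T,T-1,\dots,0$, do the following.

1. If $2^j$ divides $t$, or scout layer $j$ is spoiled, or scout layer $j+1$ was built during this update:
   - Set $S_j\gets S_{j+1}$.
   - Let $P_j$ consist of the live elements that belong to $P_{j+1}$ or were inserted after scout layer $j+1$ was last built (or initialized).
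   - Call Reduce$(S_j,P_j,j,\kappa_0)$ and record $B_j$, $v_j$ and $\Gamma_j$.
   - Discard all guess layers of level $j$.
2. For each $\gamma\in\Gamma_j$, if layer $(j,\gamma)$ is missing or spoiled, or layer $(j+1,\gamma)$ was built during this update:
   - Set $S_j^\gamma\gets S_{j+1}^\gamma$ and $P_j^\gamma\gets(P_{j+1}^\gamma\cup B_j)\cap V_t$.
   - Call Reduce$(S_j^\gamma,P_j^\gamma,j,\kappa_1)$.

Finally, output the set $S_0^\gamma\cap V_t$ of largest weight over $\gamma\in\Gamma_0$. If $\Gamma_0$ is empty, output $\emptyset$.

Level $j$ is empty until time $2^j$, so the algorithm does not need to know $n$.

## 5 Analysis of the algorithm

The analysis has two parts, proved in Appendices B and A respectively.

**Theorem 5.1.** *For every stream, every outcome of the random choices and every $t$, Algorithm 3 outputs a feasible set with $f(\mathrm{Sol}_t)\ge(1/2-2\epsilon)\mathrm{OPT}_t$.*

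**Theorem 5.2.** *Against an oblivious adversary, Algorithm 3 makes $O(n\epsilon^{-2}\log^2(1/\epsilon)\log n)$ queries in expectation.*

Running the algorithm with $\epsilon/2$ gives our main result.

**Theorem 5.3.** *There is a fully dynamic algorithm for monotone submodular maximization under a cardinality constraint whose output is $(1/2-\epsilon)$-approximate after every update, with certainty. Against an oblivious adversary, its expected amortized number of queries per update is*
$$O\!\left(\frac{\log^2(1/\epsilon)}{\epsilon^2}\,\log n\right).$$

Appendices D and E prove the two complementary results.

**Theorem 5.4.** *Suppose $n$ is known and $k,1/\epsilon\le n$. There is a fully dynamic algorithm that makes $O(\epsilon^{-5}\log^2k\log^2n)$ queries in every update. Against any adaptive adversary, with probability at least $1-1/n$, all its outputs are $(1/2-\epsilon)$-approximate.*

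**Theorem 5.5.** *For every $k\ge2$ and $\eta\in(0,1)$ there is $c>0$ such that every deterministic fully dynamic algorithm with ratio $1/k+\eta$ needs $\Omega(n^c)$ amortized queries. This holds even if it may query elements that are not live, and all insertions precede all deletions.*

The ratio in Theorem 5.5 is tight. The best live singleton is a $1/k$-approximation and can be maintained with one query per insertion.

## 6 Conclusion and future work

For fixed $\epsilon$, ratio $1/2-\epsilon$ costs $O(\log n)$ amortized queries per update. It costs polylogarithmically many in the worst case against an adaptive adversary, and polynomially many without randomness. We do not know whether $O_\epsilon(1)$ amortized queries suffice. The exponent in Theorem 5.5 is very small, and finding the true deterministic tradeoff is also open.

## A Query complexity of our algorithm

### A.1 Cost of building a layer

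**Lemma A.1.** *Building a layer of level $j$ calls Thin at most four times and makes $O(\kappa_12^j)$ queries.*

*Proof.* Reduce guarantees $|P_{j+1}|\le2\kappa_02^j$ and $|P_{j+1}^\gamma|\le2\kappa_12^j$. At most $2^{j+1}\le\kappa_02^j$ elements were inserted since scout layer $j+1$ was built or initialized. So the scout's input pool, and hence $B_j$, has size at most $3\kappa_02^j$. Since $3\kappa_0\le\kappa_1$, a guess layer's input pool has size at most $3\kappa_12^j$.

For $j\ge1$, the claim follows from Lemma 4.1 and $3(3/4)^4<1$. For $j=0$, each element costs $O(1)$ queries. ∎

### A.2 Frequency of building a layer

Say that a layer of level $j$ *fails* if it is replaced because it is spoiled, at a time not divisible by $2^j$.

**Lemma A.2.** *Conditioned on the execution before a layer is built, the layer fails with probability at most $1/4$.*

*Proof.* Layers of level $0$ cannot fail. Suppose a layer of level $j\ge1$ is built at time $t$. It is discarded by time $t+2^j$. Let $D$ be the set of elements deleted at times $t+1,\dots,t+2^j$. This set is fixed because the adversary is oblivious.

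Every call to Thin made for this layer has $|P|>\kappa(\eta)2^j\ge\kappa(\eta)|D|$. Apply Lemma 4.1 and a union bound over at most four calls. With probability at least $3/4$, the set $D$ carries at most an $\eta$ fraction of the segment's weight, and then the layer is never spoiled. ∎

**Proof of Theorem 5.2.** Let $N_j$ count the scout layers built on level $j$, and let $F_j$ count those that fail. Lemma A.2 gives $\mathbb EF_j\le\mathbb EN_j/4$. A build on level $j$ at a time not divisible by $2^j$ is caused by a failure on some level $i\ge j$. Therefore
$$N_j\le n/2^j+\sum_{i\ge j}F_i.$$
Put $a=\max_j2^j\,\mathbb EN_j$, which is finite. Then $a\le n+\frac a4\sum_{r\ge0}2^{-r}=n+a/2$, so $a\le2n$.

Define $N_j'$, $F_j'$ and $a'$ in the same way for guess layers, counting all guesses together. Every $\Gamma_j$ has size at most some $g=O(\epsilon^{-1}\log(1/\epsilon))$.

Suppose layer $(j,\gamma)$ is built in an update in which scout layer $j$ is not. Then no scout layer above $j$ is built either, so the cause is the failure of some layer $(i,\gamma)$ with $i\ge j$. Each such failure causes at most one build on level $j$. Hence
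$$N_j'\le gN_j+\sum_{i\ge j}F_i'.$$
As before, $a'\le2gn+a'/2$, so $a'\le4gn$.

By Lemma A.1, the expected number of queries is
$$O\big((T+1)\kappa_1(a+a')\big)=O\big(n\epsilon^{-2}\log^2(1/\epsilon)\log n\big).\qquad∎$$

## B Approximation analysis of our algorithm

Fix the state after update $t$. Whenever a layer is built, all layers that read from it are rebuilt or discarded. Thus each list is a chronological concatenation of current segments, and Observation 2.1 applies to it. Also $0=v_{T+1}\le v_T\le\dots\le v_0$.

No layer is spoiled after the update. Summing over segments gives
$$w(S_0\setminus V_t)\le v_0/4,\qquad w(S_0^\gamma\setminus V_t)\le\epsilon\,w(S_0^\gamma).\tag{1}$$

**Observation B.1.** *Every $e\in V_t$ belongs to some $B_j$. If in addition $\gamma\in\Gamma_i$ for all $i\le j$, then some current layer $(i,\gamma)$ with $i\le j$ retired $e$.*

*Proof.* Consider the highest current scout layer that was built at or after the insertion of $e$. One exists because level $0$ was just built. Its input pool contains $e$. From there, $e$ is passed down until it is retired, and level $0$ retires everything. For the second statement, apply the same argument starting from the input pool of layer $(j,\gamma)$. ∎

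**Lemma B.2.** *If $X\subseteq\bigcup_{i\ge j}B_i$ and $|X|\le k$, then $f(X)\le2v_j$. Moreover, $v_0/4\le\mathrm{OPT}_t\le2v_0$.*

*Proof.* Each $x\in X$ either belongs to $S_j$ or has marginal gain at most $v_j/k$ with respect to a subset of $S_j$. By Observation 2.1,
$$f(X)\le f(S_j)+\sum_{x\in X}f(x\mid S_j)\le2v_j.$$
With Observation B.1, this gives $\mathrm{OPT}_t\le2v_0$.

Each append multiplies the weight of a scout list by at least $1+1/k$, and $(1+1/k)^k\ge2$. So the last $k$ entries of $S_0$, or all entries if there are fewer, weigh at least $v_0/2$. By (1), the live ones among them weigh at least $v_0/4$. They form a feasible set, which has value at least $v_0/4$ by Observation 2.1. ∎

**Proof of Theorem 5.1.** Every entry of a $\gamma$-list weighs more than $\gamma/(2k)$, and nothing is appended once the total reaches $\gamma/2$. So the list has at most $k$ entries, and the output is feasible.

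Write $\mathrm{OPT}=\mathrm{OPT}_t$, assume it is positive, and let $O$ be an optimal set. Let $\gamma$ be the power of $1+\epsilon$ with $\mathrm{OPT}/(1+\epsilon)<\gamma\le\mathrm{OPT}$. Lemma B.2 gives $\gamma/2\le v_0\le8\gamma$. Let $j^*$ be the largest level with $v_{j^*}\ge\epsilon\gamma/2$. Then $\gamma\in\Gamma_i$ for every $i\le j^*$.

Put $O'=O\setminus\bigcup_{i>j^*}B_i$. By subadditivity and Lemma B.2,
$$f(O')\ge\mathrm{OPT}-2v_{j^*+1}\ge(1-\epsilon)\mathrm{OPT}.$$
Let $W=w(S_0^\gamma)$. There are two cases.

- **$W\ge\gamma/2$.** Then $W\ge(1/2-\epsilon)\mathrm{OPT}$ by the choice of $\gamma$.
- **$W<\gamma/2$.** No prefix of the list is full. By Observation B.1, every $o\in O'$ was retired by a layer $(i,\gamma)$, so $f(o\mid S_0^\gamma)\le\gamma/(2k)$. Observation 2.1 gives $f(O')\le W+\gamma/2$. Hence $W\ge(1/2-\epsilon)\mathrm{OPT}$ again.

By (1), the set $S_0^\gamma\cap V_t$ weighs at least $(1-\epsilon)W\ge(1/2-2\epsilon)\mathrm{OPT}$. The output weighs at least as much, and its value is at least its weight by Observation 2.1. ∎

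## C Thin subroutine

**Proof of Lemma 4.1.** Let $p$ be the initial size of $P$. The query bound is immediate. If $h=0$, then $\lfloor3p/4\rfloor\ge p/4$ elements are retired and nothing is appended. So assume $h>0$.

Let $e_i,Y_i,\theta_i$ be the values in iteration $i$ of step 4, before $\theta$ is changed. Call the iteration *high* if $Y_i>\theta_i$ and *low* otherwise.

**Progress.** Since $y$ never increases and $e_i\notin H$, we have $Y_i\le h$. The number $\theta$ is always $h$ times a power of two, and it is doubled only when it is below $h$. Hence $\theta\le h$ throughout, and at least half of the iterations are low. Counting step 3, at least $N/2+1\ge p/4$ elements are retired.

**A deterministic inequality.** Put $c_i=\min\{Y_i,\theta_i\}$ and $\Theta=\sum_{i=1}^N\theta_i$. Telescoping gives
$$-h\le\theta_{N+1}-\theta_1=\sum_{\rm high}\theta_i-\tfrac12\sum_{\rm low}\theta_i.$$
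In high iterations $c_i=\theta_i$, so
$$\Theta\le3\sum_ic_i+2h.\tag{2}$$

**Robustness.** Choose $\delta\le1/64$ such that $2112\,\delta\ln(1/\delta)\le\eta$ and $1/\delta=O(\eta^{-1}\log(1/\eta))$. Set $\kappa(\eta)=\lceil4/\delta\rceil$. Every draw in steps 3 and 4 is uniform over at least $p/4$ elements. Given the past, it therefore lies in $D$ with probability at most $\delta$.

Let $X_i\in[0,h]$ be the weight appended in iteration $i$, and let $G_i=X_i\mathbf 1[e_i\in D]$. Then
$$\mathbb E[X_i\mid\text{past},e_i]=c_i,\qquad\mathbb E[G_i\mid\text{past}]\le\delta\theta_i.$$
On $[0,1]$ we have $e^{-x}\le1-x/2$ and $e^x\le1+2x$. Applying these one iteration at a time shows that
$$\mathbb E\exp\Big(\tfrac1h\sum_i(c_i/2-X_i)\Big)\le1,\qquad\mathbb E\exp\Big(\tfrac1h\sum_i(G_i-2\delta\theta_i)\Big)\le1.$$

Let $Z_i=h+\theta_1+\dots+\theta_i$, which is known before $e_i$ is drawn. Since $\theta_i/Z_i\le\ln(Z_i/Z_{i-1})$,
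$$\mathbb E\sum_{i:\,Z_i\le h/\delta}G_i/Z_i\le\delta\ln(1/\delta).$$

By Markov's inequality and $e^{-5}<1/64$, each of the following holds with probability at least $63/64$:

1. The element chosen in step 3 is not in $D$.
2. $\sum_ic_i\le2\sum_iX_i+10h$.
3. $\sum_iG_i\le2\delta\Theta+5h$.
4. $\sum_{i:\,Z_i\le h/\delta}G_i/Z_i\le64\delta\ln(1/\delta)$.

Assume all four hold, which has probability at least $15/16$. By item 1, the appended weight belonging to $D$ is $\sum_iG_i$.

If $Z_N\le h/\delta$, item 4 bounds this weight by $64\delta\ln(1/\delta)Z_N$. Otherwise item 3 bounds it by $7\delta Z_N$, which is smaller. By (2) and item 2,
$$Z_N=h+\Theta\le33\Big(h+\sum_iX_i\Big).$$
Step 3 appends weight at least $h$, so the total appended weight is at least $h+\sum_iX_i$. The share of $D$ is thus at most $64\cdot33\,\delta\ln(1/\delta)\le\eta$. ∎

## D Worst-case updates against an adaptive adversary

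This appendix proves Theorem 5.4.

### D.1 The algorithm for one guess

For each power $\gamma$ of $1+\epsilon$, put $\tau=\gamma/(2k)$. We run a separate instance on the updates of elements with $\tau\le f(e)\le\gamma$. Each update reaches $O(\epsilon^{-1}\log k)$ instances.

Within an instance, time counts only its own updates, and $U_t$ is its set of live elements. *Slot $t$* is the computation that follows its $t$-th update. Set
$$K=\lceil\log_{3/2}(2k)\rceil,\qquad L=\lfloor\log_2n\rfloor+1,\qquad Q=\lceil153KL/\epsilon\rceil.$$
Let $M=\Theta(\epsilon^{-3}\log n)$ be odd, with a sufficiently large constant.

A *fractional list* is a sequence of entries $(e_i,p_i,\mu_i)$, in which elements may repeat. Its *mass* is $\sum p_i$ and its *credit* is $\sum p_i\mu_i$. It is *full* if its mass is $k$ or its credit is at least $3K\gamma$.

Let $R$ be the random set obtained by selecting each entry independently with probability $p_i$. Define $R^-$ in the same way with probabilities $p_i/K$.

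**Algorithm 4: Offer$(e,b)$** (executed within one slot $t$)

1. If $e\notin U_t$ or the list is full, return.
2. Draw $M$ fresh samples of each of $Y=f(e\mid R\cap U_t)$ and $Y^-=f(e\mid R^-\cap U_t)$.
3. If the sample mean of $\min\{Y,\tau/\epsilon\}$ is below $\tau$, *reject* $e$ and return.
4. Let $\nu$ be the sample median of $Y^-$. Set $\mu=\nu+\tau$ and $p=\min\{1,\ k-\text{mass},\ b/\mu\}$.
5. Append $(e,p,\mu)$. If $p=b/\mu$, also put $e$ in the output pool.

The mass never exceeds $k$. Since $\mu\le2\gamma$, the credit never exceeds $5K\gamma$. Each new entry has credit at most $b$, with equality if its element enters the pool.

**The schedule.** Consider the binary tree of dyadic intervals $[s,s+2^j)\subseteq[0,2^L)$. Such a node has *level* $j$, *release time* $r=s-2^{j+1}+2$ and *deadline* $s-2^j+1$.

A node with $r\le0$, including the root, has an empty list and pool. Every other node has a *job*, defined as follows. Let $r'$ be the release time of the parent. The job starts with a copy of the parent's list and an empty pool. It offers every element of the parent's pool and every element inserted at a time in $(r',r]$, using the budget
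$$b_j=\frac{\epsilon\gamma}{3L2^j}\quad(j\ge1),\qquad b_0=\infty.$$

In each slot we execute up to $Q$ offers, always serving a released, unfinished job with the earliest deadline.

A parent's deadline precedes its child's release, and $r-r'\le3\cdot2^j$. The *windows* from release to deadline on level $j$ are disjoint and contain $2^j$ slots each. The leaf $[t,t+1)$ has release time and deadline $t$, and its list is the instance's solution at time $t$.

### D.2 Query complexity

**Lemma D.1.** *In every execution, all jobs meet their deadlines.*

*Proof.* Suppose $z$ is the first missed deadline. Every job released by slot $z$ has a finished parent, so it can be run.

Call a slot *busy* if it executes $Q$ offers, all for jobs with deadline at most $z$. Slot $z$ is busy. Let $[u,z]$ be the maximal run of busy slots ending at $z$, and put $W=z-u+1$. No job with deadline at most $z$ is pending at the end of slot $u-1$. So the jobs with windows inside $[u,z]$ require more than $QW$ offers in total. We show that they require at most $QW$.

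On level $j$ there are at most $W/2^j$ such jobs. Newly inserted elements therefore account for at most $3WL$ offers.

The remaining offers come from the pools of the parents. Each job has $2^j\le W$, so the parents' intervals lie in $[u-W,z+3W)$, which contains at most $5W$ integers. For a parent $I$, let $C_I$ be the credit appended by its own job. Its pool has size at most $3L\,C_I|I|/(\epsilon\gamma)$.

The parents that contain a given integer lie on one root-to-leaf path, so their values $C_I$ sum to at most $5K\gamma$. Hence $\sum_IC_I|I|\le25WK\gamma$. Each parent has two children, so pools account for at most $150WKL/\epsilon$ offers. The total is at most $QW$, a contradiction. ∎

Over all instances, the offers thus cost $O(\epsilon^{-1}\log k)\cdot Q\cdot O(M)=O(\epsilon^{-5}\log^2k\log^2n)$ queries per update.

### D.3 Approximation analysis

In the next two lemmas, expectations are over $R$ or $R^-$, with the list held fixed.

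**Lemma D.2.** *With probability at least $1-1/(2n)$, the following hold for all offers in all instances.*

1. *If the offer rejects, then $\mathbb E\min\{Y,\tau/\epsilon\}\le(1+\epsilon)\tau$.*
2. *If the offer appends an entry, then $(1-\epsilon)\tau\le\mathbb EY\le\mu\le3\,\mathbb EY^-+\tau$.*

*Proof.* Condition on the entire history before an offer. Its samples are fresh, so the following bounds hold against any adaptive adversary.

After scaling to $[0,1]$, step 3 compares a sample mean with $\epsilon$. By Chernoff's bounds, it rejects a true mean above $(1+\epsilon)\tau$, or accepts one below $(1-\epsilon)\tau$, with probability $e^{-\Omega(\epsilon^3M)}$. This gives item 1 and the first inequality of item 2.

By the Dvoretzky–Kiefer–Wolfowitz inequality, the empirical distribution function of $Y^-$ is uniformly within $1/6$ of the true one, except with probability $2e^{-M/18}$. In that case
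$$\Pr[Y^->\nu]\le2/3,\qquad\Pr[Y^-\ge\nu]\ge1/3.$$
The second inequality gives $\nu\le3\,\mathbb EY^-$.

Since $1-(1-p/K)^K\le p$, we can couple $R$ so that it contains $K$ independent copies of $R^-$. By submodularity, $\Pr[Y>\nu]\le(2/3)^K\le1/(2k)$. As $Y\le\gamma$, we obtain $\mathbb EY\le\nu+\tau=\mu$.

There are $\mathrm{poly}(n)$ offers in total, so a union bound finishes the proof. ∎

**Lemma D.3.** *Assume the conclusion of Lemma D.2. Let $\mathrm{OPT}$ be the current optimum of the whole stream, and consider the instance with $\mathrm{OPT}\le\gamma<(1+\epsilon)\mathrm{OPT}$ at its current time $t$. Its solution satisfies*
$$\Phi:=\mathbb Ef(R\cap U_t)\ge(1/2-4\epsilon)\mathrm{OPT}.$$

*Proof.* Consider the level-$j$ ancestor of the current leaf, where $j\ge1$. Fewer than $3\cdot2^j$ updates have occurred since its release, and it offered each element at most once. So its entries with deleted elements have total credit at most $3\cdot2^jb_j=\epsilon\gamma/L$. The leaf's own entries are all live. Thus deleted entries have total credit at most $\epsilon\gamma$.

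Let $Y_i$ and $Y_i^-$ be the random variables of the offer that created entry $i$, and put $G=\sum_ip_i\mathbb EY_i$. Apply Observation 2.1 to the selected entries and take expectations. Using $\mathbb EY_i\le\mu_i$, we get
$$\mathbb Ef(R)\le G,\qquad\Phi\ge\sum_{i\text{ live}}p_i\mathbb EY_i\ge G-\epsilon\gamma.\tag{3}$$
The same argument for $R^-$, together with monotonicity, gives
$$\Phi\ge\mathbb Ef(R^-\cap U_t)\ge\frac1K\sum_{i\text{ live}}p_i\mathbb EY_i^-.\tag{4}$$

**Case 1: the mass is $k$.** Then $G\ge(1-\epsilon)\gamma/2$, and (3) gives $\Phi\ge(1/2-2\epsilon)\gamma$.

**Case 2: the credit is at least $3K\gamma$.** By Lemma D.2 and (4),
$$3K\gamma-\epsilon\gamma\le\sum_{i\text{ live}}p_i\mu_i\le3K\Phi+k\tau.$$
Hence $\Phi\ge2\gamma/3$.

**Case 3: the list is not full.** Each element of $U_t$ was offered along the path to the leaf until it was rejected or appended with $p=1$. Every other live element of the stream has $f(e)<\tau$. So, by Lemma D.2 and submodularity, every live $e$ satisfies
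$$\mathbb E\min\{f(e\mid R),\tau/\epsilon\}\le(1+\epsilon)\tau.$$

Let $O=\{o_1,o_2,\dots\}$ be optimal, and put $a_i=f(o_i\mid\{o_1,\dots,o_{i-1}\})$. Then $\sum_ia_i=\mathrm{OPT}$, and by submodularity
$$\mathrm{OPT}\le f(R)+\sum_i\min\{f(o_i\mid R),a_i\}.$$
For $x,a\ge0$ and $\lambda>0$ we have $\min\{x,a\}\le(1+a/\lambda)\min\{x,\lambda\}$. Taking $\lambda=\tau/\epsilon$ and expectations yields
$$\mathrm{OPT}\le G+(1+\epsilon)(\gamma/2+\epsilon\,\mathrm{OPT}).$$
With (3), this gives
$$\Phi\ge\Big(1-\tfrac{(1+\epsilon)^2}2-2\epsilon(1+\epsilon)\Big)\mathrm{OPT}\ge(1/2-4\epsilon)\mathrm{OPT}.\qquad∎$$

### D.4 Combining the ingredients

We use randomized pipage rounding [CCPV11] in the following form. Let $X$ be a random set that contains elements independently, with known probabilities summing to at most $k$. Then, without querying $f$, one can sample a set $S$ of at most $k$ elements, each having positive probability of being in $X$, such that $\mathbb Ef(S)\ge\mathbb Ef(X)$. (If the sum is below $k$, first pad with dummy elements of zero value.)

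**Proof of Theorem 5.4.** After an update, let $\sigma$ be the largest singleton value of a live element. If there is no live element or $\sigma=0$, output $\emptyset$. Otherwise, for each guess $\gamma\in[\sigma,2k\sigma]$, round $X=R\cap U_t$ independently $O(\epsilon^{-1}\log n)$ times. Evaluate all these sets and output the best. This adds $O(\epsilon^{-2}\log k\log n)$ queries.

The range of guesses includes the one in Lemma D.3. For that guess, $\mathrm{OPT}-f(S)$ is nonnegative and has mean at most $(1/2+4\epsilon)\mathrm{OPT}$. By Markov's inequality, each rounding has value at least $(1/2-5\epsilon)\mathrm{OPT}$ with probability at least $\epsilon$.

The rounding coins are fresh, so all roundings fail with probability at most $1/(2n^2)$. A union bound over the updates, Lemma D.2, and replacing $\epsilon$ by $\epsilon/5$ complete the proof. ∎

## E Lower bound for deterministic algorithms

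Fix $k$ and $\eta$, and put
$$\beta=\eta/2,\qquad s=\lceil2k/\beta\rceil+1,\qquad m=\lceil2s^4/\beta\rceil,\qquad\varphi(x)=\beta\Big(x-\frac{x^2}{4s}\Big).$$

### E.1 From metrics to submodular functions

Let $d$ be a metric on $V$, with infinite distances allowed. Let $c_r(S)$ be the number of connected components of the graph on $S$ that joins pairs at distance at most $2^r$. Define
$$
g(S)=\frac1m\sum_{r=1}^mc_r(S),\qquad
f_d(S)=\begin{cases}\min\{k,\ g(S)+\varphi(|S|)\}&|S|\le s,\\k&|S|>s.\end{cases}
$$

**Lemma E.1.** *The function $f_d$ is nonnegative, normalized, monotone and submodular. In addition:*

1. *Each value $f_d(S)$ can be computed from at most $s^2$ distances.*
2. *A set of at most $k$ points with pairwise distances at most $1$ has value at most $1+\beta k$.*
3. *A set of $k$ points with pairwise distances above $2^m$ has value $k$.*

*Proof.* Only monotonicity and submodularity need an argument. Fix $X$ with $|X|\le s$. Call $r$ *bad* if some pair in $X$ has distance in $(2^r,2^{r+1}]$. At most $s^2/2$ values of $r$ are bad.

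If $r$ is not bad, the triangle inequality makes "distance at most $2^r$" an equivalence relation on $X$. On subsets of $X$, the function $c_r$ then counts the classes that are hit, so it is monotone and submodular.

For bad $r$ we use only $0\le c_r\le s$. On subsets of $X$, the marginals of $g$ are therefore at least $-s^3/(2m)\ge-\beta/(4s)$, and
$$g(S+a+b)-g(S+a)-g(S+b)+g(S)\le s^3/m\le\beta/(2s).$$
On $\{0,\dots,s\}$, the function $\varphi$ has first differences at least $\beta/2$ and second differences equal to $-\beta/(2s)$. Thus $g+\varphi(|\cdot|)$ is monotone and submodular on subsets of $X$, and so is its truncation at $k$.

This verifies the local monotonicity and submodularity inequalities at every $S$ with $|S|\le s-2$. For $x\in\{s-1,s\}$ we have $\varphi(x)\ge3\beta x/4\ge k$. So $f_d=k$ on all sets of size at least $s-1$, and the remaining inequalities hold with equality. ∎

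### E.2 The adversary

**Proof of Theorem 5.5.** Suppose a deterministic algorithm has ratio $1/k+\eta$ and makes at most $nq$ queries on every stream of at most $n$ updates, where $q\ge1$ and $n$ is large. Take a ground set of size $N=\lfloor n/2\rfloor$, and put $\Delta=\lceil50ks^2q\rceil$.

**Answering queries.** Following [BEF+23], we keep a graph $H$ on $V$, initially without edges. A vertex is *open* if its degree is below $\Delta$, and *closed* otherwise. Let $H^+$ be $H$ together with all edges between open vertices.

To *probe* a pair, we report its distance in $H^+$. If this distance is finite, we add the edges of one shortest path to $H$. Such a path has at most one edge outside $H$, since two such edges would allow a shortcut between open vertices. So a probe adds at most one edge, and all degrees stay at most $\Delta$.

Over time $H$ only gains edges, $H^+$ only loses edges, and $H\subseteq H^+$. Hence every reported distance equals the distance in $H$ at all later times.

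We answer a value query $S$ by probing all its pairs and evaluating the formula for $f_d$ if $|S|\le s$, and by returning $k$ otherwise. At every moment, all answers so far agree with $f_d$, where $d$ is the metric of the current graph $H$. The algorithm is therefore always in a legal execution, and its guarantees apply.

**The stream.** Insert all $N$ elements. Then repeat the following for $\lfloor N/(2k)\rfloor$ rounds: take the current output, probe all its pairs, and delete its elements. The sets taken in different rounds are disjoint, and at least $N/2$ elements remain live throughout. Let $d$ be the metric of the final graph $H$.

**Some output is poor.** The number of probes is at most $s^2nq+Nk\le6s^2Nq$. So the number of closed vertices at the end is at most
$$12s^2Nq/\Delta<N/(4k)\le\lfloor N/(2k)\rfloor.$$
In some round, the output therefore consists of vertices that were never closed. All its pairwise distances are $1$, so its value under $f_d$ is at most $1+\beta k$.

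**The optimum is large.** A ball of radius $2^m$ in $H$ contains at most $(\Delta+1)^{2^m}$ vertices. Suppose $k(\Delta+1)^{2^m}\le N/2$. Then in every round we can greedily choose $k$ live points with pairwise distances above $2^m$, so the optimum is $k$. The poor output has ratio at most $1/k+\beta<1/k+\eta$, a contradiction.

Hence $\Delta+1>(N/(2k))^{2^{-m}}$. This gives $q=\Omega_{k,\eta}(n^c)$ with $c=2^{-m}$. ∎
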